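\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\title{Flexible nets with non-planar faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit class of flexible quadrilateral nets of arbitrary size $m\times n$ in Euclidean space, all of whose rigid faces are non-planar. These \emph{twisted T-nets} depend on $2m+2n+2$ parameters. Their faces lie on hyperbolic paraboloids, and their fold angles are elementary functions of time. We prove that, outside an explicit nowhere dense set of nets, every flexible net becomes a classical or a twisted T-net once its boundary faces are removed. Under refinement, twisted T-nets converge to bendings of doubly curved surfaces that depend on two arbitrary functions. We show that no other bendings are limits of flexions, provided that the parameter lines are not conjugate, not asymptotic, and not all geodesic.
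\end{abstract}

\section{Introduction}

A quadrilateral mesh with rigid faces and hinged edges is almost always rigid. The exceptions are the mechanisms sought in transformable design, and the most useful ones come in large families and look like smooth surfaces. In this paper we find a new family of this kind and show that it is essentially the only one with non-planar faces, apart from resonant cases. All our meshes have the combinatorics of a square grid and are called \emph{nets}.

Most of what is known concerns planar faces. The two classical families, Voss nets and T-nets, go back to Sauer and Graf \cite{SG}. Izmestiev \cite{Izm} classified flexible $3\times3$ nets, and larger nets have been assembled from some of his types \cite{HG,NRKM}. Pirahmad, Pottmann, and Skopenkov \cite{PPS1,PPS2} classified flexible nets of all sizes in isotropic geometry, with the aim of finding new Euclidean mechanisms.

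Nothing in the design problem forces the faces to be planar. Sauer \cite[p.~168]{Sauer} asked in 1970 whether flexible nets with non-planar faces exist. Nawratil \cite{Naw} answered with $3\times3$ examples generalizing Voss nets. Aikyn et al.\ \cite{Aikyn} found $3\times3$ examples generalizing T-nets; theirs is the work closest to ours. An algebraic classification of $3\times 3$ nets is developed in \cite{LOM,Liu}. Large mechanisms have been computed numerically by Jiang et al.\ \cite{Jiang}. We know of no earlier exact examples of arbitrary size that have non-planar faces, fold along all edges, and approximate a doubly curved surface.

There is a specific obstacle to passing from $3\times3$ to $m\times n$. Flexibility is a condition on the directions of the edges. A non-planar face is determined by these directions up to scale, and the four scales around a vertex need not fit together. This adds one equation per vertex to a system that is already overdetermined. For the nets constructed below, all these equations hold identically.

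\subsection{Classical background}

Flexible nets with planar faces model bendings of a surface that preserve a conjugate net; see \cite{Sauer,SBH}. A rigid non-planar face retains its twist. Its smooth counterpart is therefore a bending that preserves the mixed coefficient $M$ of the second fundamental form, which need not vanish. In classical terms, the net stays \emph{kinematically conjugate}. Such bendings were studied by Finikoff \cite{Fin}. Simple examples occur among Bour's bendings of helical surfaces \cite{Bour}. We make no priority claim for the smooth family \eqref{eq-I}--\eqref{eq-II} by itself. Our results on it are its exact discretization and its characterization as a limit of mechanisms.

\subsection{Contributions and overview}

In Section~\ref{sec-33} we define \emph{generic} nets by explicit inequalities and give a geometric criterion for a generic $3\times3$ net to be flexible (Theorem~\ref{th-33}). The resulting nets belong to the orthodiagonal involutive type of \cite{Aikyn}, so the sufficiency of the criterion is essentially known. The proof of necessity follows the branched cover approach of \cite{Izm}, in the language of fields as in \cite{LOM}. It is short and uses no earlier classification.

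Section~\ref{sec-mn} contains the two main discrete results. Theorem~\ref{th-construction} constructs \emph{twisted T-nets} of any size, together with their flexions, in closed form. Theorem~\ref{th-mn} shows that \emph{the inner faces of a generic flexible net form either a T-net or a twisted T-net}.

In Section~\ref{sec-smooth} we pass to the smooth limit. For arbitrary functions $U(u)$ and $V(v)$, the metric
\[
(U+V)(du^2+dv^2)-\tfrac14(dU-dV)^2,
\]
where it is positive definite, is locally realized by a family of limits of twisted T-nets (Theorem~\ref{th-limit}). Conversely, \emph{a bending whose parameter lines are not conjugate, not asymptotic, and not all geodesic is a limit of flexions only if it has this form} (Theorem~\ref{th-smooth}). No genericity is imposed on the approximating nets.

Section~\ref{sec-final} lists what remains open. In particular, we do not classify non-generic flexible nets, or limits in which both families of parameter lines are geodesic.

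\section{Flexible $3\times3$ nets}\label{sec-33}

We state the criterion in Section~\ref{ssec-33-statement}, study the geometry of a single vertex in Section~\ref{ssec-33-geometry}, and give the proof in Section~\ref{ssec-33-proof}.

\subsection{Statement of the classification}\label{ssec-33-statement}

An $m\times n$ \emph{net} consists of points $P_{ij}\in\RR^3$, where $0\le i\le m$ and $0\le j\le n$, such that no three vertices of a \emph{face} $P_{ij}P_{i+1,j}P_{i+1,j+1}P_{i,j+1}$ are collinear. The edges $P_{ij}P_{i+1,j}$ are \emph{horizontal}, the edges $P_{ij}P_{i,j+1}$ are \emph{vertical}, and all are oriented towards the larger index. A vertex is \emph{inner} if $0<i<m$ and $0<j<n$. An edge or a face is \emph{inner} if all its vertices are. Two nets are \emph{isometric} if corresponding faces differ by proper rigid motions. A \emph{flexion} is a continuous family of isometric nets that are not all congruent. A net is \emph{flexible} if it belongs to a flexion.

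At an inner vertex $P$, let $a_-,a_+$ be the vectors of the incoming and outgoing horizontal edges, and $b_-,b_+$ those of the vertical ones. Each of the four pairs $(a_\pm,b_\pm)$ is a \emph{corner}. It belongs to one face and has a plane, a normal $a_\pm\times b_\pm$, and an \emph{angle} $\angle(a_\pm,b_\pm)\in(0,\pi)$. The \emph{fold angle} of $a_\pm$ at $P$ is the oriented angle about $a_\pm$ from $a_\pm\times b_-$ to $a_\pm\times b_+$. That of $b_\pm$ is the oriented angle about $b_\pm$ from $a_-\times b_\pm$ to $a_+\times b_\pm$. A fold is \emph{flat} if its angle is $0$ or $\pi$.

The \emph{twist} of a face along an edge is the oriented angle from its normal at the start of the edge to its normal at the end. The fold angles at the two ends of an inner edge differ by the difference of the twists of its two faces. This difference is the \emph{offset} of the edge. It is constant during a flexion.

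Fix a corner with edges $e,e'$ and angle $\delta$. Let $\gamma$ and $\alpha$ be the angles of the other corners containing $e$ and $e'$ respectively, and let $\beta$ be the fourth angle. Let $\varphi,\psi,\tilde\varphi$ be the fold angles of $e$, of $e'$, and of the edge opposite to $e$. Computing the angles between edges through the fold angles gives
\begin{gather}
\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos\tilde\varphi=\cos\gamma\cos\delta+\sin\gamma\sin\delta\cos\varphi,\label{eq-cos}\\
\begin{aligned}
\cos\beta={}&\cos\alpha\cos\gamma\cos\delta+\cos\alpha\sin\gamma\sin\delta\cos\varphi+\sin\alpha\cos\gamma\sin\delta\cos\psi\\
&-\sin\alpha\sin\gamma\,(\cos\delta\cos\varphi\cos\psi\pm\sin\varphi\sin\psi).
\end{aligned}\notag
\end{gather}
The upper sign applies to the corners $(a_+,b_+)$ and $(a_-,b_-)$, and the lower sign to the other two. With $x=\tan\frac\psi2$ and $y=\tan\frac\varphi2$, the second relation becomes \emph{Bricard's equation} \cite{Bri}
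\begin{equation}\label{eq-bricard}
c_{22}x^2y^2+c_{20}x^2+c_{02}y^2+c_{11}xy+c_{00}=0,
\end{equation}
where $c_{11}=\mp4\sin\alpha\sin\gamma$ and
\begin{align*}
c_{22}&=\cos(\alpha+\gamma+\delta)-\cos\beta, & c_{20}&=\cos(\alpha-\gamma+\delta)-\cos\beta,\\
c_{00}&=\cos(\alpha+\gamma-\delta)-\cos\beta, & c_{02}&=\cos(\alpha-\gamma-\delta)-\cos\beta.
\end{align*}
We regard it as an equation on $\CC P^1\times\CC P^1$. Its real solutions are the positions of the \emph{star} of $P$, that is, of the four faces around $P$. Its discriminant with respect to $x$ is
\begin{equation}\label{eq-disc}
c_{11}^2y^2-4(c_{22}y^2+c_{20})(c_{02}y^2+c_{00})=\bigl(2(1+y^2)\sin\alpha\sin\beta\sin\tilde\varphi\bigr)^2.
\end{equation}
Indeed, both sides equal $4(1+y^2)^2$ times the Gram determinant of the unit vectors along the three edges other than $e$.

The four roots $y\in\CC P^1$ of \eqref{eq-disc} are the \emph{dead angles of $e$ at $P$}. They are the complex positions of the hinge $e$ in which the opposite fold is flat. We always identify positions of an inner edge measured at its two ends by means of the offset.

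\begin{definition}\label{def-generic}
Let $P_1P_2P_3P_4$ be an inner face, with the vertices listed in either cyclic order. The ordered pair $(P_1P_2,P_1P_4)$ is \emph{non-resonant} if the edge $P_1P_2$ has a simple dead angle at $P_2$ which
\begin{itemize}
\item is not a dead angle of this edge at $P_1$, and
\item does not satisfy Bricard's equation at $P_1$ together with any dead angle of $P_1P_4$ at $P_4$.
\end{itemize}
An $m\times n$ net with $m,n\ge3$ is \emph{generic} if all such pairs are non-resonant, and there are no flat folds and no right corner angles at inner vertices.
\end{definition}

Generic nets form an open dense set: moving the neighbors of $P_2$ and $P_4$ opposite to $P_1$ moves the relevant dead angles at $P_2$ and $P_4$ independently, without changing the star of $P_1$. All fine approximations of a smooth net in general position are generic; see Remark~\ref{rem-generic}.

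At a vertex without flat folds, the planes spanned by $a_-,a_+$ and by $b_-,b_+$ are the \emph{osculating planes}. The \emph{inclination} of a corner along its edge $e$ is the oriented angle about $e$, taken modulo $\pi$, from the plane of the corner to the osculating plane containing $e$. It is nonzero, since otherwise the fold of the other edge of the corner would be flat.

\begin{theorem}\label{th-33}
A generic $3\times3$ net is flexible if and only if both of the following conditions hold:
\begin{itemize}
\item[\textup{(i)}] the two osculating planes at each inner vertex are orthogonal;
\item[\textup{(ii)}] for each inner edge $e$ and each face containing $e$, the corners of the face at the two ends of $e$ have the same inclination along $e$.
\end{itemize}
\end{theorem}

For planar faces, (ii) says that the parameter lines are planar, and (i) says that the planes of one family are orthogonal to those of the other. A net with planar faces and these two properties is a \emph{T-net} \cite{SG,IRT}.

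\subsection{Geometric properties}\label{ssec-33-geometry}

Expanding $\langle a_-\times a_+,b_-\times b_+\rangle$, we see that condition (i) at a vertex is equivalent to
\begin{equation}\label{eq-ortho}
\cos\alpha\cos\gamma=\cos\beta\cos\delta.
\end{equation}
Thus it persists when the star moves. We also record the identity
\begin{equation}\label{eq-ortho-c}
c_{22}c_{00}-c_{20}c_{02}=4\sin\alpha\sin\gamma\,(\cos\beta\cos\delta-\cos\alpha\cos\gamma).
\end{equation}

\begin{proposition}\label{p-vertex}
Suppose that a vertex satisfies \textup{(i)} and has no flat folds and no right corner angles. Let $\theta,\theta'$ be the inclinations of a corner along $e,e'$, and put $l=\tan\delta/\tan\gamma$. Then:
\begin{itemize}
\item[\textup{(a)}] $\cot\theta\cot\theta'=-\cos\delta$;
\item[\textup{(b)}] $\tan\delta\cos\theta=\tan\gamma\cos(\theta\pm\varphi)$, where $\theta\pm\varphi$ is the inclination of the other corner containing $e$, and the sign depends only on the side of $e$ on which our corner lies;
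\item[\textup{(c)}] $\tan\theta=\pm(\cos\varphi-l)/\sin\varphi$ with the same sign, and this function of $\varphi$ has nonzero derivative;
\item[\textup{(d)}] the two values $z,z^*$ of $e^{\ii\varphi}$ that solve \eqref{eq-bricard} for a generic $\psi$ satisfy $l(zz^*+1)=z+z^*$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Regard $e,e'$ as unit vectors, and let $\nu$ be the unit normal of the corner. The osculating planes have normals $\nu\cos\theta+(e\times\nu)\sin\theta$ and $\nu\cos\theta'+(e'\times\nu)\sin\theta'$. Their scalar product is $\cos\theta\cos\theta'+\sin\theta\sin\theta'\cos\delta$, and it vanishes.

(b) Project the unit vectors of the two edges adjacent to $e$ onto the osculating plane containing $e$. The projections have coordinates $(\cos\delta,\sin\delta\cos\theta)$ and $(\cos\gamma,\sin\gamma\cos(\theta\pm\varphi))$. They are parallel by (i).

(c) The formula follows from (b). The derivative is $\pm(l\cos\varphi-1)/\sin^2\varphi$. By the same formula for the other corner, it vanishes only if that corner has zero inclination, which is impossible.

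(d) Under \eqref{eq-ortho}, equation \eqref{eq-bricard} takes the form
\[
\bigl(x^2\sin(\alpha+\delta)-\sin(\alpha-\delta)\bigr)\bigl(y^2\sin(\delta+\gamma)+\sin(\delta-\gamma)\bigr)=c_{11}xy\cos\delta.
\]
So the two roots satisfy $(l+1)yy^*=l-1$, which is the asserted relation.
\end{proof}

\subsection{Proof of the classification}\label{ssec-33-proof}

At a vertex without flat folds, the discriminants \eqref{eq-disc} are nonzero. Hence the nearby positions of the star form an arc on which \emph{each of the four fold angles is a local coordinate}.

In the next two lemmas we consider a flexible net of any size without flat folds. The nets isometric to it, taken up to motions, form a real algebraic set with the cosines and sines of the fold angles as coordinates. Our net is not an isolated point of this set. By the curve selection lemma, it is the endpoint of a non-constant analytic arc of isometric nets that lies on an irreducible complex algebraic curve. By the previous paragraph, all fold angles are non-constant on the arc.

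We work in the function field of this curve. For an edge $e$ with fold angle $\varphi$, put $\cK_e=\CC(e^{\ii\varphi})=\CC(\tan\frac\varphi2)$. This field does not depend on the end at which $\varphi$ is measured. For an inner vertex $P$, let $\cL_P$ be the compositum of the fields of its four edges.

\begin{lemma}\label{l-fields}
Let $e,e'$ be the edges of a corner at $P$, and let $\tilde e$ be the edge opposite to $e$.
\begin{itemize}
\item[\textup{(a)}] We have $\cL_P=\cK_e(\sin\tilde\varphi)$. This extension of $\cK_e$ has degree at most $2$ and is ramified exactly over the simple dead angles.
\item[\textup{(b)}] If $\cL_P\ne\cK_e$, then $\cL_P=\cK_e\cK_{e'}$.
\item[\textup{(c)}] If $\cL_P$ is quadratic over both $\cK_e$ and $\cK_{\tilde e}$, then the composition of the two nontrivial automorphisms changes the signs of all four fold angles at $P$.
\end{itemize}
\end{lemma}

\begin{proof}
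By \eqref{eq-cos}, we have $\cos\tilde\varphi\in\cK_e$, and $\sin^2\tilde\varphi$ has double poles and zeros of order at most $2$. For either choice of $e'$, equation \eqref{eq-bricard} is a nonzero equation for $x$ over $\cK_e$ with discriminant \eqref{eq-disc}. This gives (a) and (b). In (c), the first automorphism fixes $\varphi$ and negates $\tilde\varphi$, and the second does the opposite. By the quadratic formula,
\[
x=\frac{-c_{11}y\pm2(1+y^2)\sin\alpha\sin\beta\sin\tilde\varphi}{2(c_{22}y^2+c_{20})},
\]
so their composition also negates $x$.
\end{proof}

For a face $P_1P_2P_3P_4$, we write $\cL_k$ for $\cL_{P_k}$ and $\cK_{kl}$ for $\cK_{P_kP_l}$.

\begin{lemma}\label{l-key}
Suppose that the pair $(P_1P_2,P_1P_4)$ is non-resonant. Then $\cL_2/\cK_{12}$ and $\cL_3/\cK_{34}$ are quadratic, and their nontrivial automorphisms are the restrictions of one automorphism $\iota$ of $\cL_2\cL_3$. Moreover, at least one of the following holds:
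\begin{itemize}
\item[\textup{(a)}] $\cL_2=\cL_3\ne\cK_{23}$;
\item[\textup{(b)}] $\iota$ restricts to a nontrivial automorphism of $\cK_{23}$, and \eqref{eq-ortho} holds at $P_2$ and $P_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the point of $\cK_{12}$ given by Definition~\ref{def-generic}. Over it, $\cL_2$ is ramified and $\cL_1$ is not. At each point of $\cL_1$ above it, the fold angle of $P_1P_4$ is not dead at $P_4$, so $\cL_1\cL_4/\cL_1$ is unramified there. Hence $\cL_2\not\subset\cL_1\cL_4$.

By Lemma~\ref{l-fields}(b), we have $\cL_2=\cK_{12}\cK_{23}$, and thus $\cK_{23}\not\subset\cL_1\cL_4$. In particular $\cK_{23}\not\subset\cK_{34}$, so $\cL_3=\cK_{34}\cK_{23}$ is quadratic over $\cK_{34}$. The field $\cL_1\cL_4\cK_{23}$ is quadratic over $\cL_1\cL_4$ and contains both $\cL_2$ and $\cL_3$. Its nontrivial automorphism gives $\iota$.

If (a) fails, then $\cL_2\cap\cL_3=\cK_{23}$, so $\iota$ acts on $\cK_{23}$ as a nontrivial M\"obius involution. Write \eqref{eq-bricard} at $P_2$ with $y\in\cK_{12}$ and $x\in\cK_{23}$. Its roots $x$ and $x^*=\iota(x)$ satisfy $k_2xx^*+k_1(x+x^*)+k_0=0$ with constants $k_0,k_1,k_2$ not all zero. By Vieta's formulas,
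\[
k_2(c_{02}y^2+c_{00})-k_1c_{11}y+k_0(c_{22}y^2+c_{20})=0.
\]
Since $y$ is non-constant, we get $k_1=0$ and $c_{22}c_{00}=c_{20}c_{02}$. By \eqref{eq-ortho-c} this is \eqref{eq-ortho}. The same argument applies at $P_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-33}]
We first restate (ii), assuming (i). Take an inner edge and a face containing it. Let $l,l'$ be the numbers from Proposition~\ref{p-vertex} at the two ends, and let $z$ and $\zeta z$ be the values of $e^{\ii\varphi}$ there. The inclinations of the two faces at one end differ by the fold angle, so (ii) forces $\zeta=\pm1$. Then Proposition~\ref{p-vertex}(c) shows that (ii) for this edge is equivalent to
\begin{equation}\label{eq-match}
\zeta=\pm1\qquad\text{and}\qquad l'=\zeta l.
\end{equation}

\emph{The `only if' part.} Apply Lemma~\ref{l-key} to any side $P_2P_3$ of the central face. Alternative (a) is impossible, because by genericity $\cL_2$ and $\cL_3$ have different ramification over $\cK_{23}$. So (b) holds, and we get (i). Proposition~\ref{p-vertex}(d) at $P_2$ and $P_3$ shows that $z$ and $z^*=\iota(z)$ satisfy
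\[
l(zz^*+1)=z+z^*\qquad\text{and}\qquad l'(\zeta^2zz^*+1)=\zeta(z+z^*).
\]
Since $z$ is non-constant, these two linear relations between $zz^*$, $z+z^*$, and $1$ are proportional. This gives \eqref{eq-match}.

\emph{The `if' part.} By \eqref{eq-match}, the inclination of the central face along a side is the same function of the position of that hinge at both ends. By Proposition~\ref{p-vertex}(c), it is a local coordinate. Multiply the cotangents of the inclinations along the horizontal sides by $\lambda$, and those along the vertical sides by $1/\lambda$. By Proposition~\ref{p-vertex}(a), for $\lambda$ close to $1$ each of the four stars has a position with these inclinations. These positions agree along the four sides and form a flexion.
\end{proof}

\section{Flexible $m\times n$ nets}\label{sec-mn}

We now show that conditions (i) and (ii) can be satisfied on a grid of any size, and find all generic solutions.

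\subsection{Statement of the classification}

For $w>0$, $p<\bar p$, and $q<\bar q$, the \emph{model face} $F(w;p,\bar p;q,\bar q)$ has consecutive vertices
\[
(wp,wq,pq),\quad(w\bar p,wq,\bar pq),\quad(w\bar p,w\bar q,\bar p\bar q),\quad(wp,w\bar q,p\bar q).
\]
It is non-planar, and its sides lie on the hyperbolic paraboloid $w^2x_3=x_1x_2$.

Take real numbers $\sigma_i\ne0$ and $p_i<\bar p_i$ for $0\le i<m$, and $\tau_j\ne0$ and $q_j<\bar q_j$ for $0\le j<n$, such that
\begin{equation}\label{eq-data}
\sigma_{i-1}^2+\bar p_{i-1}^{\,2}=\sigma_i^2+p_i^2\quad(0<i<m),\qquad
\tau_{j-1}^2+\bar q_{j-1}^{\,2}=\tau_j^2+q_j^2\quad(0<j<n).
\end{equation}
Put $w_{ij}=(\sigma_i^2+\tau_j^2)^{1/2}$, $A_{ij}=(w_{ij}^2+q_j^2)^{1/2}$, and $B_{ij}=(w_{ij}^2+p_i^2)^{1/2}$.

\begin{theorem}\label{th-construction}
For any such data there is an $m\times n$ net whose face $P_{ij}P_{i+1,j}P_{i+1,j+1}P_{i,j+1}$ is properly congruent to $F(w_{ij};p_i,\bar p_i;q_j,\bar q_j)$ for all $i,j$. Its offsets vanish, and the fold angles of $P_{ij}P_{i+1,j}$ and $P_{ij}P_{i,j+1}$ are, respectively,
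\begin{equation}\label{eq-folds}
\begin{aligned}
\varphi_{ij}&=\arg(\tau_jA_{ij}+\ii\,q_j\sigma_i)-\arg(\tau_{j-1}A_{ij}+\ii\,\bar q_{j-1}\sigma_i),\\
\psi_{ij}&=\arg(\sigma_{i-1}B_{ij}+\ii\,\bar p_{i-1}\tau_j)-\arg(\sigma_iB_{ij}+\ii\,p_i\tau_j).
\end{aligned}
\end{equation}
For $-\min_j\tau_j^2<t<\min_i\sigma_i^2$, the substitution
\begin{equation}\label{eq-flexion}
\sigma_i\mapsto\operatorname{sgn}(\sigma_i)\sqrt{\sigma_i^2-t},\qquad
\tau_j\mapsto\operatorname{sgn}(\tau_j)\sqrt{\tau_j^2+t}
\end{equation}
gives a continuous family of isometric nets. The angle $\varphi_{ij}$ varies with $t$ if $\bar q_{j-1}/\tau_{j-1}\ne q_j/\tau_j$, and $\psi_{ij}$ varies if $\bar p_{i-1}/\sigma_{i-1}\ne p_i/\sigma_i$. In particular, the net is flexible if one of these inequalities holds.
\end{theorem}

We call these nets and their mirror images \emph{twisted T-nets}.

\begin{theorem}\label{th-mn}
A generic $m\times n$ net is flexible if and only if it satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{th-33}. In this case its inner faces form either a T-net or a twisted T-net.
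\end{theorem}

The boundary faces have to be left out, because sliding a boundary vertex along its edge to an inner vertex does not affect flexibility.

\subsection{Geometric properties}

The numbers $p_i,\bar p_i,q_j,\bar q_j,\sigma_0,\tau_0$ are subject only to inequalities, and they determine the remaining $\sigma_i,\tau_j$ up to sign. So twisted T-nets depend on $2m+2n+2$ parameters, one of which is the time $t$. The first row and the first column of faces determine the shapes of all the others. Formula \eqref{eq-flexion} resembles the deformation $\sigma_i\mapsto\sqrt{t+\sigma_i^2}$ of cone-cylinder nets in \cite{PPS1}.

\begin{example}
Take $p_i=q_j=1$, $\bar p_i=\bar q_j=2$, $\sigma_i=\sqrt{3i+1}$, and $\tau_j=\sqrt{3j+1}$. The quadrilaterals with vertices $(w,w,1)$, $(2w,w,2)$, $(2w,2w,4)$, $(w,2w,2)$, where $w=\sqrt{3(i+j)+2}$, assemble into a mechanism of any size in which all hinges move.
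\end{example}

\begin{example}
If $\tau_j$ and $\bar q_j=-q_j$ do not depend on $j$, then a single rigid motion takes each row of faces to the next. We obtain flexible discrete helical surfaces with two free parameters in each column.
\end{example}

Model faces are characterized by the analog of condition (i) for faces.

\begin{proposition}\label{p-face}
Let a non-planar face have horizontal edge vectors $a,a+d$ and vertical edge vectors $b,b+d$. It is congruent to a model face if and only if the planes spanned by $a,d$ and by $b,d$ are orthogonal. The model face is unique: with $\xi=\bar p-p$ and $\eta=\bar q-q$, we have
\begin{equation}\label{eq-face}
\xi^2=\frac{|d|\,|a\times d|}{|b\times d|},\quad \eta=\frac{|d|}{\xi},\quad
w=\frac{|a\times d|}{\xi|d|},\quad p=\frac{\langle b,d\rangle}{\eta|d|},\quad q=\frac{\langle a,d\rangle}{\xi|d|}.
\end{equation}
The congruence is proper if and only if $\det(a,b,d)>0$.
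\end{proposition}

\begin{proof}
In a model face we have $a=\xi(w,0,q)$, $b=\eta(0,w,p)$, and $d=(0,0,\xi\eta)$. This gives the orthogonality, formulas \eqref{eq-face}, and the last assertion. Conversely, take the orthonormal frame whose third vector points along $d$, and whose first two vectors point along the components of $a$ and $b$ orthogonal to $d$. In this frame $a,b,d$ have the above form, with the numbers defined by \eqref{eq-face}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{th-construction}]
We describe each star in coordinates of its own, and then check that the stars fit together.

Consider a face $f$ and one of its vertices $P$, possibly on the boundary. Let $\sigma,\tau,w$ be the numbers assigned to $f$. Let $p\in\{p_i,\bar p_i\}$ and $q\in\{q_j,\bar q_j\}$ be the values that correspond to $P$. Put
\[
r=\sqrt{\sigma^2+p^2},\qquad s=\sqrt{\tau^2+q^2},\qquad\rho=\sqrt{r^2+s^2}.
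\]
By \eqref{eq-data}, these three numbers depend only on $P$. Define
\[
\va=(w,0,q),\quad\vb=(0,w,p),\qquad
\va^*=\frac{(\sigma\rho,\,0,\,ps)}{r},\quad\vb^*=\frac{(0,\,\tau\rho,\,qr)}{s}.
\]
The edge vectors of the model face at $P$ are $(\bar p_i-p_i)\va$ and $(\bar q_j-q_j)\vb$. We have
\[
|\va^*|^2=\sigma^2+s^2=|\va|^2,\qquad|\vb^*|^2=\tau^2+r^2=|\vb|^2,\qquad
\langle\va^*,\vb^*\rangle=pq=\langle\va,\vb\rangle.
\]
So there is a unique rotation $R_{fP}$ taking $\va,\vb$ to $\va^*,\vb^*$.

Fix a horizontal edge shared by two faces. The numbers $\sigma$ and $A=|\va|$ depend only on the edge. The numbers $p,r,s,\rho$ depend in addition only on its end $P$, and $q,\tau,w$ only on the adjacent face $f$. With $\mathbf e_2=(0,1,0)$, consider the rotation matrices with columns
\[
E_f=\Bigl(\frac{\va}{A},\ \mathbf e_2,\ \frac{\va\times\mathbf e_2}{A}\Bigr),\qquad
E_P=\Bigl(\frac{\va^*}{A},\ \mathbf e_2,\ \frac{\va^*\times\mathbf e_2}{A}\Bigr).
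\]
The first depends only on $f$ and the second only on $P$. The last two coordinates of $\vb$ in the frame $E_f$ are $\frac wA(A,p)$. The last two coordinates of $\vb^*$ in the frame $E_P$ are $\frac{\rho}{sA}(\tau A,q\sigma)$. Therefore
\begin{equation}\label{eq-split}
R_{fP}=E_P\operatorname{Rot}(\vartheta_f-\chi_P)E_f^{-1},\qquad
\vartheta_f=\arg(\tau A+\ii\,q\sigma),\qquad\chi_P=\arctan\frac pA,
\end{equation}
where $\operatorname{Rot}$ is the rotation about the first axis. Here $\vartheta_f$ depends only on the face and $\chi_P$ only on the end. Hence, for the two faces $f,g$ of the edge,
\[
R_{fP}^{-1}R_{gP}=E_f\operatorname{Rot}(\vartheta_g-\vartheta_f)E_g^{-1}
\]
\emph{is the same for both ends} $P$. The same holds for vertical edges, because the reflection swapping the first two coordinates exchanges the roles of $(\sigma,p)$ and $(\tau,q)$.

The incidence graph of faces and vertices is a plane graph whose bounded regions correspond to the edges shared by two faces. We have shown that the product of the rotations $R_{fP}^{\pm1}$ around each such region is the identity. So there are rotations $G_f$ and $G_P$ with $G_f=G_PR_{fP}$ for all incident $f$ and $P$. Apply $G_f$ to each model face. A horizontal edge then receives the same vector $(\bar p_i-p_i)G_P\va^*$ from both its faces, and similarly for a vertical edge. Thus the rotated faces can be translated so as to form a net. The fold angle of a horizontal edge at either end is the difference of the two angles $\vartheta$. This gives the first formula in \eqref{eq-folds}, and the reflection gives the second.

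Substitution \eqref{eq-flexion} preserves \eqref{eq-data} and all $w_{ij}$, so it gives isometric nets. Finally, write the two pairs $(\tau,q)$ at a vertex as $(\tau_\pm,q_\pm)=s(\cos\phi_\pm,\sin\phi_\pm)$. The two vectors $\vb^*$ have scalar product $\rho^2\cos(\phi_+-\phi_-)-q_+q_-$. As $t$ varies, $\rho$ and $q_\pm$ are constant, $s$ increases, and $d\phi_\pm/ds=-\tan\phi_\pm/s$. So the scalar product has nonzero derivative if $\tan\phi_+\ne\tan\phi_-$. Then the fold angles of the horizontal edges at this vertex vary. Vertical edges are treated in the same way.
\end{proof}

In the coordinates of a star, the osculating planes, when defined, are the two coordinate planes containing the third axis. So twisted T-nets without flat folds satisfy (i). By \eqref{eq-split}, the inclination along a horizontal edge is $\theta=\frac\pi2-\vartheta_f$. Thus the inclinations of a corner along its horizontal and vertical edges are given by
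\begin{equation}\label{eq-incl}
\cot\theta=\frac\sigma\tau\cdot\frac qA,\qquad\cot\theta'=-\frac\tau\sigma\cdot\frac pB,
\qquad\text{where } A=\sqrt{w^2+q^2},\quad B=\sqrt{w^2+p^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-mn}]
If the net is flexible, then all its fold angles vary. So all $3\times3$ sub-nets are flexible, and (i) and (ii) hold by Theorem~\ref{th-33}. Conversely, assume (i) and (ii). Each inner edge identifies the arcs of nearby positions of the stars at its two ends. By the proof of Theorem~\ref{th-33}, the composition of these identifications around each inner face is the identity. Since the grid is simply connected, we get a flexion. (This local-to-global step is standard; cf.\ \cite{SBH,INSS}.)

Now let the net be flexible. By \eqref{eq-match}, the twists of two faces along a common inner edge agree modulo $\pi$. A face is planar exactly when its twist along some, and then each, edge is a multiple of $\pi$. So either all inner faces are planar, and they form a T-net, or none of them is. Assume the latter.

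\emph{Step 1: each inner face is congruent to a model face.} By (ii), each side of the face carries a single inclination. By Proposition~\ref{p-vertex}(a), the cosines of the four corner angles form a $2\times2$ matrix of rank one. In the notation of Proposition~\ref{p-face}, this means that $\langle a\times(a+d),\,b\times(b+d)\rangle=0$, so that proposition applies. Let $\varepsilon=\pm1$ be the sign of $\det(a,b,d)$. The numbers $p,\bar p,q,\bar q$ are nonzero, because there are no right angles.

\emph{Step 2: adjacent model faces match.} Consider a horizontal edge shared by two inner faces. For one of them, let $q$ denote the value that corresponds to this edge, and put
\[
A=\sqrt{w^2+q^2},\qquad\chi=\varepsilon\arctan(p/A),\qquad\bar\chi=\varepsilon\arctan(\bar p/A).
\]
The twist of the face along the edge is $\Delta=\bar\chi-\chi$. The cotangents of its corner angles at the two ends are $\frac{\varepsilon q}{w}\sin\chi$ and $\frac{\varepsilon q}{w}\sin\bar\chi$. Condition \eqref{eq-match} therefore says that, on passing to the other face, both $e^{\ii\Delta}$ and $\sin\bar\chi/\sin\chi$ are multiplied by the same sign $\zeta$. Now
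\[
\frac{\sin\bar\chi}{\sin\chi}=\cos\Delta+\sin\Delta\cot\chi,\qquad
\frac{\sin\chi}{\sin\bar\chi}=\cos\Delta-\sin\Delta\cot\bar\chi,
\]
and $\sin\Delta\ne0$. So $\chi$ and $\bar\chi$, which lie in $(-\frac\pi2,\frac\pi2)$, are the same for both faces. Hence so is $\varepsilon=\operatorname{sgn}\Delta$. The length of the edge is $A^2|\tan\bar\chi-\tan\chi|$, so $A$, $p$, and $\bar p$ are the same as well. Similarly, $\varepsilon$, $B$, $q$, and $\bar q$ agree across a vertical edge. After a reflection, we may assume that $\varepsilon=1$ for all inner faces.

\emph{Step 3: the numbers $\sigma_i$ and $\tau_j$.} At each corner of an inner face we have $\cot\theta\cot\theta'=-pq/(AB)$. By (ii), there is thus one number $\lambda\ne0$ for the whole face such that $\cot\theta=\lambda q/A$ and $\cot\theta'=-p/(\lambda B)$. Write $\lambda=\sigma/\tau$ with $\sigma^2+\tau^2=w^2$. Then \eqref{eq-incl} holds, and
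\[
\tan^2\delta\cos^2\theta=\frac{A^2+p^2}{p^2}\cdot\frac{\sigma^2}{A^2-\sigma^2}.
\]
By Proposition~\ref{p-vertex}(b), the left side is the same for the two faces at a horizontal edge. So $\sigma^2$ depends only on the column. Likewise $\tau^2$ depends only on the row. The agreement of $A$ and $B$ across edges now gives \eqref{eq-data}.

It remains to treat the signs. By (i), at an inner vertex we can choose positively oriented coordinates in which the horizontal edges have the form $a=(a_1,0,a_3)$ and the vertical ones have the form $b=(0,b_2,b_3)$. Then $\cot\theta=(a_1/|a|)(b_3/b_2)$ for each corner. So the four numbers $\lambda$ around a vertex form a matrix of rank one. Hence the signs can be chosen so that $\sigma$ depends only on the column and $\tau$ only on the row.

The twisted T-net with these data has the same faces and the same inclinations as the given net. The inclinations determine each fold angle modulo $\pi$, and Proposition~\ref{p-vertex}(b) then determines it modulo $2\pi$. So the two nets are congruent.
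\end{proof}

\section{Smooth flexible nets}\label{sec-smooth}

A \emph{smooth net} is a smooth immersion $f(u,v)$ of a closed rectangle into $\RR^3$. We write its second fundamental form as $L\,du^2+2M\,du\,dv+N\,dv^2$, with the normal along $f_u\times f_v$. A \emph{bending} is a $C^2$-continuous family $f^t$, $0\le t\le1$, of smooth nets that have the same first fundamental form and are not all congruent.

\begin{definition}
A bending defined on $[0,1]^2$ is a \emph{limit of flexions} if, for a sequence of numbers $h=1/n\to0$, there are flexions $P^t_{ij}$ of $n\times n$ nets with the following property. The points $P_{ij}^t$ and their first and second difference quotients with step $h$ differ from $f^t$ and its corresponding derivatives at $(ih,jh)$ by $o(1)$, uniformly in $i,j,t$.
\end{definition}

Let $\omega$ be the angle between $f_u$ and $f_v$, and put
\[
\Phi=\frac{N}{|f_v|\sin\omega},\qquad\Psi=\frac{L}{|f_u|\sin\omega},\qquad
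D=\Phi\Psi,\qquad\mu=\frac{M}{|f_u\times f_v|}.
\]
The fold angle of a horizontal edge $a$ satisfies $\sin\varphi=|a|\det(a,b_-,b_+)/(|a\times b_-|\,|a\times b_+|)$, and similarly for vertical edges. So, under the above convergence, the fold angles of horizontal and vertical edges are
\begin{equation}\label{eq-fold-limit}
\varphi=\Phi h+o(h),\qquad\psi=-\Psi h+o(h).
\end{equation}

\subsection{Smooth twisted T-nets}

Let $U(u)$ and $V(v)$ be smooth functions, and let $t$ be a constant. Put
\[
p=\tfrac12U_u,\qquad q=\tfrac12V_v,\qquad\sigma^2=U-p^2-t,\qquad\tau^2=V-q^2+t.
\]
Assume that $\sigma^2$ and $\tau^2$ are positive on the rectangle, and choose the signs of $\sigma$ and $\tau$ arbitrarily. The functions $w=\sqrt{\sigma^2+\tau^2}$ and $\rho=\sqrt{U+V}$ do not depend on $t$.

\begin{theorem}\label{th-limit}
There is a smooth net with the fundamental forms
\begin{align}
\mathrm{I}&=(U+V)(du^2+dv^2)-(p\,du-q\,dv)^2,\label{eq-I}\\
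\mathrm{II}&=\frac\rho w\Bigl((p_u-1)\frac\tau\sigma\,du^2+(q_v-1)\frac\sigma\tau\,dv^2\Bigr)+\frac{2w}{\rho}\,du\,dv.\label{eq-II}
\end{align}
As $t$ runs over a compact interval, these nets are limits of families of isometric twisted T-nets, with uniform convergence of all difference quotients. This holds in any parametrization by $[0,1]^2$ obtained by increasing smooth changes of $u$ and of $v$.
\end{theorem}

\begin{proof}
Let $u_i$ be the value of $u$ that corresponds to $ih$. Define
\[
\bar p_i-p_i=u_{i+1}-u_i,\qquad
\bar p_i+p_i=\frac{U(u_{i+1})-U(u_i)}{u_{i+1}-u_i},\qquad
\sigma_i^2=U(u_i)-p_i^2-t,
\]
and define $v_j,q_j,\bar q_j$ and $\tau_j^2=V(v_j)-q_j^2+t$ in the same way. Give $\sigma_i,\tau_j$ the signs of $\sigma,\tau$. We have $\sigma_i^2+\bar p_i^{\,2}=U(u_{i+1})-t$, so \eqref{eq-data} holds. For small $h$, Theorem~\ref{th-construction} gives a family of isometric nets.

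The data are smooth functions of $(ih,jh,h,t)$, equal to $p,\sigma,q,\tau$ at $h=0$. Let $G_{ij}$ be the rotation that places the face with indices $i,j$, normalized by $G_{00}=\mathrm{id}$. The rotation $R_{fP}$ is a smooth function of $(\sigma,p,\tau,q)$. Therefore
\[
G_{i+1,j}=G_{ij}(\mathrm{id}+hX),\qquad G_{i,j+1}=G_{ij}(\mathrm{id}+hY),
\]
where $X,Y$ are smooth functions of $(ih,jh,h,t)$. This is an Euler scheme along the first row and then along the columns, so $G_{ij}$ converges uniformly to some $G(u,v)$. Each difference quotient of $G_{ij}$ equals $G_{ij}$ times a smooth function, so it converges uniformly as well. Hence the nets, normalized by $P_{00}=0$, converge with all difference quotients to a smooth net $f$ with
\[
f_u=G\cdot(w,0,q),\qquad f_v=G\cdot(0,w,p),\qquad f_{uv}=G\cdot(0,0,1).
\]
This gives \eqref{eq-I}, as well as $|f_u\times f_v|=w\rho$ and $M=w/\rho$.

To find $N$, note that $q_j-\bar q_{j-1}=(q_v-1)(v_{j+1}-v_j)+O(h^2)$. Along a circle $\tau^2+q^2=\mathrm{const}$ we have
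\[
d\arg(\tau A+\ii\,q\sigma)=\frac{\sigma A}{\tau w^2}\,dq.
\]
By \eqref{eq-folds} and \eqref{eq-fold-limit}, we get $\Phi=(q_v-1)\sigma A/(\tau w^2)$. Since $|f_v|\sin\omega=w\rho/A$, this gives the coefficient $N$ in \eqref{eq-II}. The coefficient $L$ is found in the same way.
\end{proof}

We call these surfaces \emph{smooth twisted T-nets}. Their Gaussian curvature is
\[
K=\frac{(p_u-1)(q_v-1)}{w^4}-\frac1{\rho^4},
\]
which can have either sign. For $V=0$ the coefficients do not depend on $v$, so the surfaces are helical, and we obtain bendings from Bour's family.

\subsection{Limits of flexions}

Call a smooth net \emph{admissible} if $L$, $M$, $N$ vanish nowhere, one family of parameter lines has nowhere vanishing geodesic curvature, and the geodesic curvature of the other family vanishes either nowhere or identically. On an open dense set, any smooth net is locally admissible, or conjugate, or has a family of asymptotic lines, or consists of geodesics.

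\begin{theorem}\label{th-smooth}
A bending of an admissible net is a limit of flexions if and only if its fundamental forms are \eqref{eq-I}--\eqref{eq-II}, up to a reflection, separate changes of the variables $u$ and $v$, and a continuous substitution for $t$.
\end{theorem}

The `if' part is Theorem~\ref{th-limit}. For the rest of this section, let $f^t$ be a limit of flexions with $f^0$ admissible.

The determinant $\det(a,b,d)$ of a face is constant during a flexion, so $M$ does not depend on $t$. By the Gauss equation, neither does $D$, and $D\ne0$. Let $e_1,e_2$ be the unit vectors along $f_u,f_v$, and let $J$ be the rotation through $\pi/2$ in the tangent plane. Define $\kappa_1,\kappa_2$ by the covariant derivatives
\[
\nabla_ue_1=\kappa_1\sin\omega\,Je_1,\qquad\nabla_ve_2=-\kappa_2\sin\omega\,Je_2.
\]
These functions are nonzero multiples of the two geodesic curvatures. We may assume that $\kappa_2$ vanishes nowhere.

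The unit normal $\nu$ satisfies $\nu_u=J(\Psi e_2-\mu f_u)$ and $\nu_v=J(\mu f_v-\Phi e_1)$. So the Codazzi equations read
\[
\nabla_u(\Phi e_1)+\nabla_v(\Psi e_2)=\nabla_u(\mu f_v)+\nabla_v(\mu f_u).
\]
Taking scalar products with $Je_1$ and $Je_2$, we get
\begin{equation}\label{eq-codazzi}
\Psi_v=\kappa_2\Psi\cos\omega-\kappa_1\Phi+g_1,\qquad
\Phi_u=\kappa_1\Phi\cos\omega-\kappa_2\Psi+g_2,
\end{equation}
where $g_1,g_2$ do not depend on $t$. Since $\Phi=D/\Psi$, the value of $\Psi$ at one point determines it everywhere. The nets $f^t$ are not all congruent, so \emph{at each point $\Psi$ takes infinitely many values as $t$ varies}. We will also use the identity
\begin{equation}\label{eq-osc}
\langle f_u\times f_{uu},\,f_v\times f_{vv}\rangle=|f_u\times f_v|^2(D\cos\omega-\kappa_1\kappa_2).
\end{equation}

By \eqref{eq-fold-limit}, for small $h$ the nets $P^0_{ij}$ have no flat folds. So Lemmas~\ref{l-fields} and~\ref{l-key} are available for them.

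\begin{lemma}\label{l-nonres}
For small $h$, each pair $(P_1P_2,P_1P_4)$ with horizontal $P_1P_2$ is non-resonant.
\end{lemma}

\begin{proof}
Write \eqref{eq-bricard} at the corners of the face, with $y$ belonging to the horizontal edge. All corner angles are $\omega+o(1)$, and those at one vertex differ by $O(h)$. The differences $\alpha-\beta$ and $\delta-\gamma$ both equal $\pm h\kappa_2\sin\omega+o(h)$, with the same sign at $P_1$ and $P_2$. Hence
\[
c_{22}=O(1),\quad c_{02}=O(h),\quad c_{20}=\mp2h\kappa_2\sin^2\omega+o(h),\quad|c_{11}|=4\sin^2\omega+o(1).
\]
Substituting the actual fold angles \eqref{eq-fold-limit} into \eqref{eq-bricard}, we find
\[
c_{00}=\tfrac14c_{11}Dh^2+o(h^2).
\]
The coefficient $c_{11}$, and hence $c_{00}$, has opposite signs at $P_1$ and $P_2$.

By \eqref{eq-disc}, at each end the edge $P_1P_2$ has two simple \emph{small} dead angles, with
\[
y^2=(4+o(1))\,c_{20}c_{00}/c_{11}^2
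\]
of order exactly $h^3$, and two \emph{large} ones, with $y^{-2}=O(h)$. The small ones are real at one end and non-real at the other. The offsets are real, and they are $o(h)$ by \eqref{eq-fold-limit}. Thus a small dead angle at $P_2$ is not dead at $P_1$, and measured at $P_1$ it has $y=o(h)$.

In the same way, each dead angle of $P_1P_4$ at $P_4$, measured at $P_1$, has either $x=o(h)$ or $1/x=o(1)$. In the first case, the left side of \eqref{eq-bricard} at $P_1$ equals $c_{00}+o(h^2)\ne0$. In the second case, after division by $x^2$ it equals $c_{20}+o(h)\ne0$.
\end{proof}

\begin{lemma}\label{l-necessary}
We have $g_1=0$ and $\kappa_1\kappa_2=D\cos\omega$.
\end{lemma}

\begin{proof}
Let $P_2P_3$ be a vertical edge shared by two inner faces. By Lemma~\ref{l-nonres}, Lemma~\ref{l-key} applies to both faces and gives two automorphisms of $\cL_2\cL_3$. By Lemma~\ref{l-fields}(c), their composition negates the fold angles of $P_2P_3$ at both ends. So twice the offset vanishes modulo $2\pi$. The offset is small, so it is zero.

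By \eqref{eq-cos}, the cosines of the fold angles along a vertical parameter line are now affine functions of one another, with coefficients independent of $t$. Linear dependence of functions of $t$ persists in the limit. Since $(1-\cos\psi)/h^2\to\Psi^2/2$, the functions $1$, $\Psi^2(u,v)$, $\Psi^2(u,v')$ of $t$ are linearly dependent. Differentiating in $v'$, we see that so are $1$, $\Psi^2$, $(\Psi^2)_v$. But by \eqref{eq-codazzi},
\[
(\Psi^2)_v=2\kappa_2\Psi^2\cos\omega-2\kappa_1D+2g_1\Psi.
\]
Since $\Psi$ takes infinitely many values, we get $g_1=0$.

Suppose that $\kappa_1\kappa_2\ne D\cos\omega$ at an interior point. By \eqref{eq-osc}, for small $h$ equation \eqref{eq-ortho} fails at all vertices in a fixed neighborhood of this point. So alternative (a) of Lemma~\ref{l-key} holds for each vertical edge there. Let $\psi$ be its fold angle. By \eqref{eq-cos}, the cosines of the fold angles of the previous and the next vertical edge are $H_\pm(\cos\psi)$, where the affine functions $H_\pm$ are close to the identity. By Lemma~\ref{l-fields}(a), the product
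\[
\bigl(1-H_-(\cos\psi)^2\bigr)\bigl(1-H_+(\cos\psi)^2\bigr)
\]
is a square in $\CC(e^{\ii\psi})$. The function $\cos\psi-c$ has simple zeros unless $c=\pm1$. The two numbers $H_\pm^{-1}(1)$ are close to $1$, and the two numbers $H_\pm^{-1}(-1)$ are close to $-1$. If the numbers in either pair were different, the product would have a simple zero. Hence $H_+=H_-$.

Thus, for every $t$, the sequence $\cos\psi$ is $2$-periodic along vertical lines in our neighborhood. In the limit, $\Psi_v=0$ for every $t$. By the formula for $(\Psi^2)_v$, we get $\cos\omega=\kappa_1=0$. This contradicts $\kappa_1\kappa_2\ne D\cos\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-smooth}]
After a reflection, assume that $M>0$. We first show that, in suitable coordinates, \eqref{eq-I} holds and $M=w/\rho$, where $\rho^2=U+V$ and $w^2=\rho^2-p^2-q^2$.

\emph{Case 1: $\kappa_1$ vanishes nowhere.} By Lemma~\ref{l-necessary}, $\cos\omega$ vanishes nowhere. Applying Lemma~\ref{l-nonres} in both directions, we see that the approximating nets are generic for small $h$. Their faces are non-planar, so by Theorem~\ref{th-mn} their inner faces form twisted T-nets.

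We have $a/h\to f_u$, $b/h\to f_v$, and $d/h^2\to f_{uv}$, and these three vectors are independent. By \eqref{eq-face}, the numbers $\xi/h$, $\eta/h$, $w$, $p$, $q$ converge uniformly to smooth functions, the first three of them positive. The limits of $\xi/h$ and $p$ depend only on $u$, and those of $\eta/h$ and $q$ only on $v$. Take the primitives of the limits of $\xi/h$ and $\eta/h$ as new coordinates. Then
\[
|f_u|^2=w^2+q^2,\quad\langle f_u,f_v\rangle=pq,\quad|f_v|^2=w^2+p^2,\quad\det(f_u,f_v,f_{uv})=w^2.
\]
By \eqref{eq-data}, the sum $w_{ij}^2+p_i^2+q_j^2$ increases by $\xi(2p_i+\xi)$ from one column to the next, and similarly for rows. So in the limit $w^2+p^2+q^2=U+V$ with $U_u=2p$ and $V_v=2q$, as required.

\emph{Case 2: $\kappa_1=0$.} By Lemma~\ref{l-necessary}, the net is orthogonal. Since the $u$-lines are geodesics, we may assume that $\mathrm I=du^2+B^2dv^2$. Then $\kappa_2=-B_u$, $g_1=(\mu B^2)_u/B$, and $g_2=\mu_v$. As $g_1=0$, the function $\mu B^2$ does not depend on $u$, and \eqref{eq-codazzi} becomes
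\[
\Psi_v=0,\qquad\Psi_u=\bigl(D_u\Psi-\mu_v\Psi^2-B_u\Psi^3\bigr)/D.
\]
Since $\Psi$ takes infinitely many values, $D_u/D$ and $B_u/D$ do not depend on $v$. After a change of the variable $v$, we may therefore assume that $D$ and $B_u$ do not depend on $v$. By the Gauss equation $\mu^2B=D+B_{uu}$, neither does $\mu^2B$. So $B^3=(\mu B^2)^2/(\mu^2B)$ is a function of $u$ times a function of $v$. Since $B_u$ is nonzero and independent of $v$, the second factor is constant. Thus $B=B(u)$ and $\mu B^2$ is constant. Rescale $v$ so that $\mu B^2=1$.

Now put $U=B^2$ and $V=0$, and introduce a coordinate $\tilde u$ by $d\tilde u=B^{-1}\sqrt{1+B^2B_u^2}\,du$. Then $du^2=(U-\frac14U_{\tilde u}^2)\,d\tilde u^2$, which gives \eqref{eq-I}. The equality $\mu=1/\rho^2$ gives $M=w/\rho$.

\emph{The coefficients $L$ and $N$.} Theorem~\ref{th-limit} applies near each point with a suitable constant $t$, because $w^2>0$. By the Gauss equation, $LN=(p_u-1)(q_v-1)\rho^2/w^2$, so $p_u-1$ vanishes nowhere. Fix a member of the bending and a point. There is a unique constant $t'$, together with signs of $\sigma,\tau$, such that \eqref{eq-II} with $t'$ in place of $t$ has the right coefficient $L$ at this point. Both second fundamental forms solve \eqref{eq-codazzi}. So they agree on the connected component of the set $\{\sigma^2>0,\ \tau^2>0\}$ that contains the point. On this component, $|\tau/\sigma|=|L|w/(\rho|p_u-1|)$ is bounded and bounded away from zero. Hence the component is closed, and it is the whole rectangle. Finally, $t'$ depends continuously on the member of the bending.
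\end{proof}

\begin{remark}\label{rem-generic}
The proof of Lemma~\ref{l-nonres} uses only that $D\kappa_2\ne0$, and not flexibility. So all sufficiently fine approximations of a smooth net with $D\kappa_1\kappa_2\cos\omega\ne0$ are generic. A smooth twisted T-net has orthogonal osculating planes, so by \eqref{eq-osc} this inequality holds for it whenever $pq(p_u-1)(q_v-1)\ne0$. In particular, generic twisted T-nets exist in every size.
\end{remark}

\section{Conclusion and future work}\label{sec-final}

Dropping the planarity of faces produces a new class of exact mechanisms of arbitrary size, with closed formulas for the faces and for the motion. Among generic nets it is the only new class. Its smooth limits depend on two arbitrary functions, and they exhaust the admissible limits of flexions.

Two problems remain open. The first is to classify non-generic flexible nets of arbitrary size with non-planar faces. The second is to find the limits of flexions with $M\ne0$ in which both families of parameter lines are geodesics. Lemma~\ref{l-nonres} gives no information in this case, and any smooth analog of Nawratil's generalized Voss nets \cite{Naw} would belong to it.

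On the practical side, twisted T-nets supply exact starting points with non-planar faces for the optimization methods of \cite{Jiang}. It would be useful to have a direct way of choosing $U$ and $V$ to fit a given shape.

\end{document}
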